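# Approximately Stable Matchings without Online Algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

Kawase and Iwasaki construct an α-stable matching from an α-competitive online packing algorithm, with doctors proposing. We give two other constructions with better guarantees.

In the first, hospitals propose, using decreasing thresholds. For monotone submodular utilities it finds, in polynomial time, a 2-stable matching under capacity constraints and a (1+ρ/ε)-stable matching under ρ-dimensional knapsack constraints with slack ε. The best previous factors were 3.38 and O(ρ/ε²). Together with new lower bounds, it determines the optimal factor for knapsack constraints within an additive 1 when 1/ε is an integer. As ρ→∞, it determines the leading term for every fixed ε ≤ 1/2. For every fixed ε > 1/2 it determines the order of growth, in markets that may also contain hospitals of capacity one.

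The second construction shows that, with cardinality utilities, an O(log n)-stable matching exists under arbitrary downward-closed constraints, where n is the number of doctors. The online reduction cannot give a factor below n/2 for this class.

## 1. Introduction

### 1.1 Model

We use the model of Kawase and Iwasaki [10]. There is a set $D$ of $n$ doctors and a set $H$ of $m$ hospitals. Doctor $d$ has a strict order $\succ_d$ on $H\cup\{\emptyset\}$, and $h$ is *acceptable* to her if $h\succ_d\emptyset$. Hospital $h$ has a monotone utility $u_h:2^D\to\mathbb R_{\ge0}$ with $u_h(\emptyset)=0$. It also has a nonempty downward-closed family $\mathcal I_h\subseteq 2^D$ of feasible sets.

A feasible matching $\mu$ assigns each doctor to an acceptable hospital or to $\emptyset$, with $\mu(h)\in\mathcal I_h$ for all $h$. Doctor $d$ is *available* to $h$ if $h\succeq_d\mu(d)$. For $\alpha\ge1$, the matching is *$\alpha$-stable* if
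$$u_h(T)\le\alpha\,u_h(\mu(h))$$
for every $h$ and every $T\in\mathcal I_h$ consisting of doctors available to $h$. The *stability factor* of a class of markets is the infimum of the $\alpha$ for which every market in the class has an $\alpha$-stable matching.

We consider cardinality utilities ($u(S)=|S|$), additive utilities and submodular utilities. We write $S+d=S\cup\{d\}$ and $f(d\mid S)=f(S+d)-f(S)$. The following constraints appear in our results.

* **Capacity:** $|S|\le r$.
* **$k$ quotas:** $|S\cap D_i|\le r_i$ for $i\in[k]$, where the $r_i$ are integers and the sets $D_i$ may overlap. This is an intersection of $k$ matroids.
* **$(\rho,\varepsilon)$-knapsack:** $w_i(S):=\sum_{d\in S}w_i(d)\le1$ for $i\in[\rho]$, where $0<\varepsilon<1$ and $0\le w_i(d)\le1-\varepsilon$.

Consider markets in which each hospital has either a $(\rho,\varepsilon)$-knapsack constraint or capacity one. Let $\alpha_{\rm add}(\rho,\varepsilon)\le\alpha_{\rm sub}(\rho,\varepsilon)$ be their stability factors for additive and for submodular utilities.

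For $\varepsilon<1/2$, capacity one is itself such a knapsack constraint, so these are exactly the classes of [10]. For $\varepsilon\ge1/2$ our classes are larger. Our lower bounds use the hospitals of capacity one, as does the general lower-bound theorem of [10].

### 1.2 Previous results

The main theorem of [10], which extends [9], turns any deterministic $\alpha$-competitive algorithm for online packing with cancellation into an $\alpha$-stable algorithm. To our knowledge, all the best previous upper bounds come from this reduction.

* **Submodular utilities, capacities or matroids.** The bound in [10] is $4k$ for $k$ matroids, using [4], and hence 4 for capacities. The algorithm of Chan, Huang, Jiang, Kang and Tang [5] improves the capacity bound to 3.38, tending to about 3.146 for large capacities. The lower bound for capacities, and for one matroid, is about 1.28 [10].
* **Knapsacks, upper bounds.** The factor is at most $\rho/\varepsilon$ for additive utilities [10]. It is $O(\rho/\varepsilon^2)$ for submodular utilities, using [6].
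* **Knapsacks, lower bounds.** For $\varepsilon<1/2$ the stated bounds are $1/\varepsilon$ when $\rho=1$ [9] and $\rho/(2\varepsilon)$ in general [10]. The proof in [10] in fact gives $(\lceil1/\varepsilon\rceil-1)\rho$. Neither paper gives a knapsack lower bound for $\varepsilon\ge1/2$.
* **Cardinality utilities.** The upper bounds are $k$ for $k$ matroids and $\rho$ for $\rho$ knapsack dimensions. The lower bound is 2 [10].

A different relaxation, in which constraints may be violated, is studied in [12].

### 1.3 New results

**Theorem 1 (capacities and quotas).** Suppose utilities are submodular.

1. Under capacity constraints a 2-stable matching exists. The stability factor is at least $e/(e-1)>1.58$.
2. Under $k$ quotas a $(k+1)$-stable matching exists. The stability factor is at least $k$.
3. Under partition matroid constraints the stability factor is at least 2.

**Theorem 2 (knapsacks).** Put $q=\lfloor1/\varepsilon\rfloor$ and $K=\lceil\varepsilon/(1-\varepsilon)\rceil$.

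1. For all $\rho$ and $\varepsilon$, we have $\alpha_{\rm sub}(\rho,\varepsilon)\le1+\rho/\varepsilon$.
2. In one dimension, $\alpha_{\rm sub}(1,\varepsilon)\ge1/(1-e^{-\varepsilon})\ge1/\varepsilon+1/2$.
3. If $\varepsilon\le1/2$, then
$$q\rho\le\alpha_{\rm add}(\rho,\varepsilon)\le\alpha_{\rm sub}(\rho,\varepsilon)\le q\rho+1+\frac{4\sqrt\rho}{\varepsilon-1/(q+1)}.$$
4. For every fixed $\varepsilon\in(0,1)$,
$$\lfloor\rho^{1/K}\rfloor\le\alpha_{\rm add}(\rho,\varepsilon)\le\alpha_{\rm sub}(\rho,\varepsilon)=O_\varepsilon(\rho^{1/K}).$$
5. If $(1-\varepsilon)\ln(\rho+1)\le\varepsilon$, then $\alpha_{\rm sub}(\rho,\varepsilon)\le1+4\ln(\rho+1)/\varepsilon$.

All upper bounds in Theorems 1 and 2 are attained by a deterministic algorithm that uses polynomially many steps and value queries.

Parts 1 and 3 of Theorem 2 give $\alpha_{\rm sub}=(1+o(1))\rho/\varepsilon$ as $\varepsilon\to0$, uniformly in $\rho$. When $1/\varepsilon$ is an integer, they give
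$$\rho/\varepsilon\le\alpha_{\rm sub}(\rho,\varepsilon)\le\rho/\varepsilon+1,$$
and the upper bound of [10] then gives $\alpha_{\rm add}=\rho/\varepsilon$ exactly. Part 4 shows that the dependence on $\rho$ is sublinear as soon as $\varepsilon>1/2$. The bounds of [10] are linear in $\rho$, even for cardinality utilities.

**Theorem 3 (arbitrary constraints).** Every market with cardinality utilities and $n\ge1$ doctors has an $\alpha$-stable matching with
$$\alpha=1+28\lceil34\ln(4n)\rceil=O(\log n).$$

Theorem 3 cannot follow from the online reduction. Split $D$ into halves $A$ and $B$, and let $\mathcal I=2^A\cup2^B$. An adversary always presents a doctor from a half in which the online algorithm holds nobody. The algorithm then never holds more than one doctor. When a half is exhausted, the optimum is $n/2$.

### 1.4 Sources of ideas

Letting hospitals propose is the classical dual of doctor-proposing deferred acceptance. Our acceptance rule resembles the threshold rule of streaming submodular maximization [2]. The point here is that thresholds which only decrease remain valid under arbitrary losses of doctors.

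The product potential in Section 3.4 follows the exponential prices of [1]. Related exponents occur in random-order packing [11]. The chains and slowly increasing values in Section 4 are adapted from [9, 10], and the independent partitions there are in the spirit of Feige [7]. Section 5 repeatedly rounds a fractional equilibrium and recurses on the agents left over, as Jiang, Munagala and Wang [8] do for stable committees.

## 2. A hospital-proposing algorithm

The algorithm needs only one piece of information about each constraint.

**Definition.** Let $\Psi:2^D\to\mathbb R_{\ge0}$ be monotone and supermodular, with $\Psi(\emptyset)=0$. For $d\notin S$ define the *price*
$$p(d\mid S)=\min\{1,\Psi(d\mid S)\}.$$
We call $\Psi$ a *$\beta$-gauge* for $\mathcal I$ if the following hold for every $S\in\mathcal I$ with $\Psi(S)<1$.

* **(G1)** $S+d\in\mathcal I$ whenever $\{d\}\in\mathcal I$.
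* **(G2)** $\sum_{d\in T\setminus S}p(d\mid S)\le\beta$ for every $T\in\mathcal I$.

**Theorem 4.** Suppose each hospital $h$ has a submodular utility and a $\beta_h$-gauge $\Psi_h$. Then there is a feasible matching $\mu$ such that
$$u_h(T)\le(1+\beta_h)\,u_h(\mu(h))$$
for every $h$ and every $T\in\mathcal I_h$ of doctors available to $h$. It can be found in $O(nm)$ steps, each using $O(n)$ evaluations of $u_h$ and $\Psi_h$.

**Algorithm.** Start with the empty matching and thresholds $\tau_h=u_h(D)$. Call $h$ *active* if $u_h(\mu(h))<\tau_h$.

While there is an active hospital $h$, put $S=\mu(h)$. Let $C$ be the set of doctors $d\notin S$ who are available to $h$ and satisfy $\{d\}\in\mathcal I_h$. Perform one of two steps.

* **Hire.** If some $d\in C$ has $u_h(d\mid S)\ge\tau_h\,p_h(d\mid S)$, move one such doctor to $h$.
* **Lower.** Otherwise set
$$\tau_h\leftarrow\max\Big(\{u_h(S)\}\cup\Big\{\frac{u_h(d\mid S)}{p_h(d\mid S)}:d\in C\Big\}\Big).$$
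If $h$ is still active, select it again for the next step.

In a Lower step, $0\le u_h(d\mid S)<\tau_hp_h(d\mid S)$ for every $d\in C$. So all the denominators are positive, and $\tau_h$ strictly decreases.

**Proof of Theorem 4.** Doctors only move to hospitals they prefer. Hence the set of doctors available to a given hospital only shrinks. We maintain three invariants for every $h$.

* **(I1)** $\mu(h)\in\mathcal I_h$.
* **(I2)** $u_h(S')\ge\tau_h\min\{1,\Psi_h(S')\}$ for every $S'\subseteq\mu(h)$.
* **(I3)** $u_h(T)\le(1+\beta_h)\tau_h$ for every $T\in\mathcal I_h$ of doctors available to $h$.

They hold initially. They also persist when $h$ loses a doctor and when a doctor ceases to be available to $h$. It remains to check a step taken by $h$ itself, and we drop the subscript $h$.

Since $h$ is active, (I2) gives $\tau>u(S)\ge\tau\min\{1,\Psi(S)\}$. Thus $\Psi(S)<1$, and (G1) and (G2) apply to $S$.

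*Hire step.* Invariant (I1) follows from (G1), and (I3) is unaffected. Let $S'\subseteq S$. Submodularity of $u$, the hiring rule and supermodularity of $\Psi$ give
$$u(d\mid S')\ge u(d\mid S)\ge\tau\,p(d\mid S)\ge\tau\,p(d\mid S').$$
Therefore
$$u(S'+d)\ge\tau\min\{1,\Psi(S')\}+\tau\min\{1,\Psi(d\mid S')\}\ge\tau\min\{1,\Psi(S'+d)\},$$
which proves (I2).

*Lower step.* Invariants (I1) and (I2) clearly persist. Let $\tau'$ be the new threshold, and let $T$ be a feasible set of available doctors. Then $T\setminus S\subseteq C$, so
$$u(T)\le u(S)+\sum_{d\in T\setminus S}u(d\mid S)\le\tau'+\tau'\sum_{d\in T\setminus S}p(d\mid S)\le(1+\beta)\tau'.$$
This proves (I3).

*Termination.* There are at most $nm$ Hire steps. Each Lower step either makes its hospital inactive or is followed immediately by a Hire step. An inactive hospital becomes active only by losing a doctor in a Hire step. So there are at most $3nm+m$ steps.

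At the end, $\tau_h\le u_h(\mu(h))$ for every $h$, and (I3) gives the theorem. ∎

## 3. Gauges and the upper bounds

By Theorem 4, the gauges below prove all the upper bounds in Theorems 1 and 2. For knapsack constraints we write $\delta=1-\varepsilon$. To verify (G1) for a knapsack, it suffices to show that $\Psi(S)<1$ implies $w_i(S)<\varepsilon$ for all $i$.

### 3.1 Quotas and capacities

Let
$$\Psi(S)=\sum_{i:\,r_i>0}\frac{|S\cap D_i|}{r_i}.$$
If $\Psi(S)<1$, then no positive quota is full, which gives (G1). The function $\Psi$ is additive and is at most $k$ on feasible sets, which gives (G2) with $\beta=k$.

A capacity is a single quota, so it has a 1-gauge. This proves the upper bounds in Theorem 1. It also handles the hospitals of capacity one in Theorem 2.

### 3.2 A linear gauge

Let $\Psi(S)=\varepsilon^{-1}\sum_iw_i(S)$. If $\Psi(S)<1$, every load is below $\varepsilon$. The function $\Psi$ is additive and is at most $\rho/\varepsilon$ on feasible sets. So it is a $(\rho/\varepsilon)$-gauge, which proves Theorem 2(1).

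### 3.3 A gauge with the optimal leading term

Put
$$\sigma=\frac1{q+1}<\varepsilon,\qquad\xi=\frac{\varepsilon-\sigma}2,\qquad
\psi(x)=\frac{x}{\xi\sqrt\rho}+\frac{\max\{0,\,x-\sigma-\xi\}}{\xi}.$$
Let $\Psi(S)=\sum_i\psi(w_i(S))$. Since $\psi$ is increasing and convex, $\Psi$ is monotone and supermodular. Since $\psi(\varepsilon)\ge1$, condition (G1) holds.

Suppose $\Psi(S)<1$, and let $T$ be feasible. Call dimension $i$ *busy* if $w_i(S)>\xi$. A busy dimension contributes more than $1/\sqrt\rho$ to $\Psi(S)$, so there are at most $\sqrt\rho$ busy dimensions.

Call a doctor *large* if one of her weights exceeds $\sigma$. In each dimension at most $q$ members of $T$ have weight above $\sigma$. So $T$ contains at most $q\rho$ large doctors, and each has price at most 1.

If $d$ is not large and $i$ is not busy, then $w_i(S+d)\le\sigma+\xi$. Hence a doctor who is not large satisfies
$$p(d\mid S)\le\frac1{\xi\sqrt\rho}\sum_iw_i(d)+\frac1\xi\sum_{i\text{ busy}}w_i(d).$$
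Summing over $T\setminus S$ and using $w_i(T)\le1$ gives (G2) with
$$\beta=q\rho+\frac{2\sqrt\rho}{\xi}.$$
This proves the upper bound in Theorem 2(3).

### 3.4 A product gauge for small weights

Write $\varepsilon=(K-1)\delta+\eta$ with $0<\eta\le\delta$. Let $\gamma>0$ satisfy
$$(1+\gamma\delta)^{K-1}(1+\gamma\eta)\ge\rho+1.\tag{1}$$
Define
$$\Pi_i(S)=\prod_{d\in S}(1+\gamma w_i(d)),\qquad\Psi(S)=\frac1\rho\sum_i(\Pi_i(S)-1).$$
For $d\notin S$ we have
$$\Psi(d\mid S)=\frac\gamma\rho\sum_iw_i(d)\,\Pi_i(S).$$
This is nonnegative and nondecreasing in $S$, so $\Psi$ is monotone and supermodular.

Suppose $w_i(S)\ge\varepsilon$. Decrease the numbers $w_i(d)$, $d\in S$, until their sum is $\varepsilon$. While two of them lie strictly between $0$ and $\delta$, move them apart, preserving their sum, until one reaches an endpoint. Neither operation increases the product. At the end, the nonzero numbers are $K-1$ copies of $\delta$ and one copy of $\eta$. By (1), $\Pi_i(S)\ge\rho+1$, and so $\Psi(S)\ge1$. This proves (G1).

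If $\Psi(S)<1$ and $T$ is feasible, then
$$\sum_{d\in T\setminus S}\Psi(d\mid S)\le\frac\gamma\rho\sum_i\Pi_i(S)=\gamma(1+\Psi(S))\le2\gamma.$$
So $\Psi$ is a $2\gamma$-gauge.

The choice $\gamma=\big((\rho+1)/(\delta^{K-1}\eta)\big)^{1/K}$ satisfies (1). It proves the upper bound in Theorem 2(4).

Bernoulli's inequality gives $1+\gamma\eta\ge(1+\gamma\delta)^{\eta/\delta}$. So the left side of (1) is at least $(1+\gamma\delta)^{\varepsilon/\delta}$, and we may also take
$$\gamma=\frac{(\rho+1)^{\delta/\varepsilon}-1}{\delta}.$$
Suppose $\delta\ln(\rho+1)\le\varepsilon$. Since $e^x-1\le2x$ on $[0,1]$, we get $\gamma\le2\ln(\rho+1)/\varepsilon$. This proves Theorem 2(5).

## 4. Lower bounds

### 4.1 Chains

The following is a simplified case of a gadget from [10].

**Lemma 5.** Let $h^*$ be a hospital, let the doctors be partitioned into ordered chains, and let $\alpha\ge1$. One can choose the doctors' preferences, and add hospitals with capacity one and additive utilities, so that every $\alpha$-stable matching has the following properties for each chain.

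* Hospital $h^*$ holds at most one doctor of the chain.
* If it holds one, all earlier doctors of the chain are available to $h^*$.
* If it holds none, the whole chain is available to $h^*$.

**Proof.** For a chain $d_1,\dots,d_p$, add hospitals $g_2,\dots,g_p$ of capacity one. Hospital $g_i$ values $d_{i-1}$ at $\alpha+1$, values $d_i$ at 1, and values everyone else at 0. The acceptable hospitals of $d_i$ are
$$g_i\succ h^*\succ g_{i+1},$$
omitting those that do not exist.

Take an $\alpha$-stable matching, and let $i<p$.

Suppose $d_i$ is available to $h^*$ but is not assigned to it. Then she is available to $g_{i+1}$, and stability forces $g_{i+1}$ to hold her. So $d_{i+1}$ is available to $h^*$.

Otherwise $d_i$ is at $g_i$ or at $h^*$. Then stability forces $g_{i+1}$ to hold $d_{i+1}$, whose first choice it is.

Doctor $d_1$ is always available to $h^*$. The lemma follows by induction along the chain. ∎

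### 4.2 Capacities

Give $h^*$ capacity $r$, and take $r+1$ chains of $r$ doctors each. Doctor $a$ of chain $j$ covers the set $\{y\in[r]^{r+1}:y_j=a\}$. The utility of a set of doctors is the fraction of $[r]^{r+1}$ that they cover. This function is submodular.

Apply Lemma 5, and consider an $\alpha$-stable matching. Hospital $h^*$ holds at most $r$ doctors, from distinct chains. Its utility is therefore at most $1-(1-1/r)^r$.

Some chain is not represented at $h^*$. That chain is available, is feasible, and has utility 1. Hence
$$\alpha\ge\frac1{1-(1-1/r)^r}.$$
Letting $r\to\infty$ completes the proof of Theorem 1(1).

### 4.3 One matroid

Take chains $(a_1,a_2)$ and $(b_1,b_2)$. Hospital $h^*$ may hold at most one doctor of $\{a_1,b_1\}$ and at most one of $\{a_2,b_2\}$. Doctors $a_1,b_2$ cover one point, and doctors $a_2,b_1$ cover another. Utility is the number of points covered.

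By Lemma 5, in an $\alpha$-stable matching $h^*$ holds at most one doctor, or $\{a_1,b_2\}$, or $\{a_2,b_1\}$. In each case its utility is at most 1, and one whole chain is available. Each chain is feasible and has utility 2. So $\alpha\ge2$, which proves Theorem 1(3).

### 4.4 Ladders

Fix positive integers $N_1,\dots,N_t$. A *ladder* of height $L$ consists of a doctor $d_0$, who forms a chain by herself, and $t$ further chains. Chain $j$ consists of consecutive *rows* at levels $0,1,\dots,L$. Each of its rows contains $N_j$ doctors.

Call a constraint for $h^*$ *suitable* if:

* $\{d_0\}$ is feasible, and every row is feasible;
* every set consisting of $d_0$ and one doctor from each of the $t$ chains is infeasible.

**Lemma 6.** Suppose a constraint class contains capacity one, and contains a suitable constraint for every height $L$. Then its stability factor is at least $1/\theta$, where
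$$\theta=\sum_j\frac1{N_j}\ \text{ for additive utilities},\qquad
\theta=1-\prod_j\Big(1-\frac1{N_j}\Big)\ \text{ for submodular utilities}.$$

**Proof.** Let $1\le\alpha<1/\theta$. Choose $\lambda>1$ with $\alpha\theta\lambda<1$. Then choose $L$ with $\lambda^L>\alpha(1+\theta\lambda^L)$.

Let $d_0$ add 1 to the utility of any set. The rest of the utility of $h^*$ is defined as follows.

* In the additive case, each doctor of chain $j$ at level $b$ has value $\lambda^b/N_j$.
* In the submodular case, give $\prod_j[N_j]\times[0,\infty)$ the product of the uniform probability measure and Lebesgue measure. Doctor $a$ of the level-$b$ row of chain $j$ covers $\{(y,z):y_j=a,\ z\le\lambda^b\}$. Utility is the measure covered.

In both cases a row at level $b$ has utility $\lambda^b$. A set that avoids $d_0$ and has at most one doctor per chain, all at levels at most $b$, has utility at most $\theta\lambda^b$.

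Apply Lemma 5, and suppose $h^*$ holds $S$ in an $\alpha$-stable matching. There are three cases.

1. Suppose $d_0\in S$. Then one of the $t$ chains is not represented in $S$, so its top row is available. That row has utility $\lambda^L>\alpha(1+\theta\lambda^L)\ge\alpha u(S)$.
2. Suppose $d_0\notin S$ and $S$ has no doctor above level 0. Then $d_0$ is available, and $u(\{d_0\})=1>\alpha\theta\ge\alpha u(S)$.
3. Suppose $d_0\notin S$ and the highest level in $S$ is $b\ge1$. Then a whole row at level $b-1$ is available. Its utility is $\lambda^{b-1}>\alpha\theta\lambda^b\ge\alpha u(S)$.

Each case contradicts stability. ∎

**Quotas.** Take $t=1$ and $N_1=k$. For $i\in[k]$, let $D_i$ contain $d_0$ and the $i$-th doctor of every row, and let $r_i=1$. This constraint is suitable, and $\theta=1/k$. This completes the proof of Theorem 1(2).

**One knapsack dimension.** Take an integer $N\ge1/\delta$. Let $t=\lfloor\varepsilon N\rfloor+1$, and let $N_j=N$ for all $j$. Give $d_0$ weight $\delta$ and everyone else weight $1/N$. The constraint is suitable, since $\delta+t/N>1$.

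As $N\to\infty$, the submodular value of $\theta$ tends to $1-e^{-\varepsilon}$. Moreover,
$$\frac1{1-e^{-\varepsilon}}=\frac12+\frac12\coth\frac\varepsilon2\ge\frac12+\frac1\varepsilon.$$
This proves Theorem 2(2).

**Any number of dimensions.** Let $s=\lfloor\rho^{1/K}\rfloor$ and $B=\lfloor K/\varepsilon\rfloor$. Use $s^K\le\rho$ of the dimensions, indexed by $y\in[s]^K$. Take $t=K+1$ and assign weights as follows.

* Doctor $d_0$ has weight $\delta$ in every dimension.
* For $j\le K$, put $N_j=Bs$. For each $a\in[s]$, every row of chain $j$ has $B$ doctors of type $a$. Such a doctor has weight $\varepsilon/K$ in the dimensions with $y_j=a$, and weight 0 elsewhere.
* Put $N_{K+1}=N\ge1/\delta$. Doctors of the last chain have weight $1/N$ in every dimension.

All weights are at most $\delta$, because $K\ge\varepsilon/\delta$. Every row is feasible, because $B\varepsilon/K\le1$.

Now take $d_0$ and one doctor from each chain. Let $a_1,\dots,a_K$ be the types of the doctors from the first $K$ chains. The load in dimension $(a_1,\dots,a_K)$ is $\delta+\varepsilon+1/N>1$. So the constraint is suitable.

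Applying Lemma 6 and letting $N\to\infty$ gives
$$\alpha_{\rm add}(\rho,\varepsilon)\ge\frac{Bs}K\ge s.$$
If $\varepsilon\le1/2$, then $K=1$ and $Bs/K=q\rho$. This proves the lower bounds in Theorem 2(3) and 2(4). Theorems 1 and 2 are now proved.

## 5. Cardinality utilities under arbitrary constraints

### 5.1 Preprocessing

Delete $h$ from the list of acceptable hospitals of $d$ whenever $\{d\}\notin\mathcal I_h$. This affects neither feasibility nor stability. Then truncate every list to its first $n$ entries.

An $\alpha$-stable matching of the truncated market is $\alpha$-stable in the original market. To see this, suppose a doctor with $n$ listed hospitals were unmatched. By stability, all $n$ of them would be nonempty, which is impossible with only $n-1$ other doctors. So every doctor whose list was truncated is matched, and she prefers her match to every entry that was cut.

After discarding the hospitals that appear on no list, we may assume $m\le n^2$.

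### 5.2 One phase

A *state* is a feasible matching $\nu$ together with a set $U$ of *free* doctors, all of whom are unmatched. The other doctors are *settled*, and they may be matched or unmatched. Write $\ell_h=|\nu(h)|$.

**Lemma 7.** For every state $(\nu,U)$ there are a random state $(\nu',U')$, with $\ell'_h=|\nu'(h)|$, and random variables $X_h\ge0$ with the following properties.

* **(P1)** $\ell'_h\ge\ell_h$ for all $h$. Each doctor outside $U$ either keeps her assignment or becomes free.
* **(P2)** If $Q\in\mathcal I_h$ consists of doctors $d\in U\setminus U'$ with $h\succ_d\nu'(d)$, then $|Q|\le(16+4X_h)\,\ell'_h$.
* **(P3)** $\mathbb E\,e^{X_h}\le e^2$ for all $h$.
* **(P4)** $\mathbb E|U'|\le\frac{33}{34}|U|$.

**Proof.** All sums over doctors in this proof range over $U$.

*Step 1: a fractional equilibrium.* Let $m_d$ be the length of the list of $d\in U$, and give her a cutoff $t_d\in[0,m_d]$. If $h$ is the $j$-th entry of her list, put
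$$a_{dh}=\min\{1,\max\{0,\,t_d-j+1\}\}.$$
Put $a_{dh}=0$ if $h$ is not on her list. Thus $a_{dh'}>0$ implies $a_{dh}=1$ for every listed $h\succ_dh'$.

The *options* of hospital $h$ are the sets $T\in\mathcal I_h$ with $T\subseteq U$, together with a symbol $\bot$. Option $T$ has payoff $\sum_{d\in T}a_{dh}$, and option $\bot$ has payoff $16\ell_h$. Let $v_h$ be the largest payoff.

Given a probability distribution $\pi_h$ on the options of each $h$, define
$$x_{dh}=a_{dh}\Pr_{T\sim\pi_h}[d\in T],\qquad
z_{dh}=\begin{cases}\dfrac{a_{dh}}{\max\{1,\frac12\sum_{d'}a_{d'h}\}}&\text{if }\ell_h=0,\\[2mm]0&\text{if }\ell_h>0,\end{cases}$$
where $\bot$ contains no doctor. The $z$ terms let each empty hospital absorb up to two units of mass. The *load* of $d$ is
$$y_d=\sum_h(x_{dh}+z_{dh}).$$

Consider the correspondence that sends each $\pi_h$ to the set of distributions on options of payoff $v_h$, and sends each $t_d$ to the point of $[0,m_d]$ nearest to $t_d+1-y_d$. Its domain is compact and convex, its graph is closed, and its values are nonempty and convex. By Kakutani's theorem it has a fixed point. Fix one.

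If $y_d>1$, the fixed-point condition forces $t_d=0$. Then $y_d=0$, a contradiction. Therefore
$$y_d\le1\ \text{ for all }d,\qquad\text{and}\qquad y_d<1\ \Longrightarrow\ t_d=m_d.\tag{2}$$

*Step 2: sampling.* Draw $T_h\sim\pi_h$ independently for all $h$. Put
$$c_{dh}=a_{dh}\mathbf 1[d\in T_h],\qquad c_h=\sum_dc_{dh},\qquad
L_{dh}=\sum_{h'\ne h}c_{dh'},\qquad X_h=\frac{\sum_dc_{dh}L_{dh}}{c_h},$$
with $X_h=0$ when $c_h=0$. If $T_h\ne\bot$, then $c_h=v_h\ge16\ell_h$. If $T_h=\bot$, then $v_h=16\ell_h$.

The variable $L_{dh}$ is independent of $T_h$. It is a sum of independent $[0,1]$-valued variables, and its mean is at most 1 by (2). Since $e^x\le1+(e-1)x$ on $[0,1]$, we have $\mathbb E\,e^{L_{dh}}\le e^{e-1}\le e^2$.

Given $T_h$, the variable $X_h$ is either zero or a fixed convex combination of the $L_{dh}$. Convexity of the exponential now gives (P3).

Define shares
$$g_{dh}=\frac{c_{dh}}{2\max\{1,\sum_{h'}c_{dh'}\}}\ \ge\ \frac{c_{dh}}{2(1+L_{dh})},\qquad s_h=\sum_dg_{dh}.$$
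Apply Jensen's inequality to $x\mapsto1/(1+x)$, first over the doctors and then over the randomness of $L_{dh}$. This gives
$$s_h\ge\frac{c_h}{2(1+X_h)},\qquad\mathbb E\,s_h\ge\frac14\sum_dx_{dh}.\tag{3}$$

*Step 3: rounding.* Form a bipartite graph with $U$ on one side and two nodes for each hospital on the other. Join $d$ to the first node of $h$ with weight $g_{dh}$, and to the second node with weight $z_{dh}/2$. Omit edges of weight zero. Each doctor has total weight at most 1, and so does each second node.

The incidence matrix of a bipartite graph is totally unimodular. So there is an edge set whose size is at least the total weight, and whose degree at each node is the floor or the ceiling of the weight at that node.

Let $A_h$ and $F_h$ be the sets of doctors that this edge set joins to the first and second nodes of $h$. All these sets are pairwise disjoint. Each $A_h$ is feasible for $h$, since $A_h\subseteq T_h$. Each $F_h$ is feasible by the preprocessing, since $|F_h|\le1$. Moreover,
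$$s_h<|A_h|+1,\qquad\sum_h(|A_h|+|F_h|)\ge\sum_hs_h+\frac12\sum_{d,h}z_{dh}.\tag{4}$$

*Step 4: the new state.* Each hospital $h$ acts as follows.

* If $A_h\ne\emptyset$ and $|A_h|\ge2\ell_h$, it hires $A_h$. Its former doctors become free.
* Otherwise, if $\ell_h=0$, it hires $F_h$.
* Otherwise it keeps its doctors and hires nobody.

Hired doctors become settled. A doctor $d\in U$ who is not hired becomes settled and unmatched if $y_d<1$. She remains free if $y_d=1$. Property (P1) is immediate.

*Step 5: proof of (P2).* We may assume $Q\ne\emptyset$. Let $d\in Q$. There are two possibilities.

* She was hired by some $h'\prec_dh$. Then $x_{dh'}+z_{dh'}>0$, and in particular $a_{dh'}>0$.
* She was settled as unmatched. Then $y_d<1$, and $t_d=m_d$ by (2).

In both cases $a_{dh}=1$, and $z_{dh}<1$ because $y_d\le1$. Since $Q$ is an option of $h$ with payoff $|Q|$, we have $|Q|\le v_h$.

We next show that $\ell'_h\ge1$. This is clear if $\ell_h\ge1$, so suppose $\ell_h=0$. For $d\in Q$, the relations $a_{dh}=1$ and $z_{dh}<1$ imply $\sum_{d'}a_{d'h}>2$. The second node of $h$ then has weight exactly 1. Hence $|F_h|=1$, and $h$ hires somebody.

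It follows that $|A_h|+1\le2\ell'_h$. Indeed, either $|A_h|=\ell'_h$, or $A_h=\emptyset$, or $|A_h|\le2\ell_h-1$.

If $T_h=\bot$, then $v_h=16\ell_h\le16\ell'_h$. Otherwise (3) and (4) give
$$v_h=c_h\le2(1+X_h)s_h\le4(1+X_h)\ell'_h.$$
This proves (P2).

*Step 6: proof of (P4).* Every hospital $h$ hires at least
$$\tfrac12\big(|A_h|+|F_h|-c_h/8\big)\tag{5}$$
doctors. If $\ell_h=0$, it hires $\max\{|A_h|,|F_h|\}$ doctors, which suffices. If $\ell_h>0$, then $F_h=\emptyset$, and the only nontrivial case is $0<|A_h|<2\ell_h$. In that case $T_h\ne\bot$, so $2\ell_h\le c_h/8$ and (5) is negative.

Let $M$ be the total number of doctors hired. Let $b$ be the number of $d\in U$ with $y_d<1$. By (3), (4) and (5),
$$\mathbb EM\ge\frac12\sum_{d,h}\Big(\frac{x_{dh}}4+\frac{z_{dh}}2-\frac{x_{dh}}8\Big)\ge\frac1{16}\sum_dy_d\ge\frac{|U|-b}{16}.$$
At least $\max\{M,b\}$ doctors become settled, and at most $M/2$ become free. Therefore
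$$|U|-|U'|\ge\tfrac12\max\{M,b\}\ge\frac{16M+b}{34}.$$
Taking expectations proves (P4). ∎

### 5.3 Proof of Theorem 3

Start with the empty matching and $U=D$. Apply Lemma 7 for $R=\lceil34\ln(4n)\rceil$ phases. Let $X_{h,j}$ be the variable $X_h$ of phase $j$.

By (P4), the probability that some doctor is free at the end is at most $ne^{-R/34}\le1/4$.

Property (P3) holds conditionally on all earlier phases, so $\mathbb E\exp(\sum_jX_{h,j})\le e^{2R}$. By Markov's inequality and a union bound,
$$\Pr\Big[\sum_jX_{h,j}>3R\text{ for some }h\Big]\le n^2e^{-R}<\frac14.$$
Hence there is an outcome in which every doctor is settled and $\sum_jX_{h,j}\le3R$ for every $h$. Let $\mu$ be its final matching.

Let $T\in\mathcal I_h$ consist of doctors available to $h$. Partition $T\setminus\mu(h)$ into sets $Q_1,\dots,Q_R$, according to the last phase in which each doctor became settled. By (P1), a doctor in $Q_j$ has kept her assignment since phase $j$. She strictly prefers $h$ to that assignment. By (P2) and (P1),
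$$|Q_j|\le(16+4X_{h,j})\,|\mu(h)|.$$
Summing over $j$ gives
$$|T|\le(1+16R+12R)\,|\mu(h)|=(1+28R)\,|\mu(h)|.\qquad∎$$

**Corollary 8.** Suppose utilities are additive, and the positive values within each hospital differ by a factor of at most $\kappa$. Then an $O(\kappa\log n)$-stable matching exists under arbitrary downward-closed constraints.

**Proof.** Restrict each $\mathcal I_h$ to the doctors whom $h$ values positively, and apply Theorem 3. Passing from cardinalities to values loses a factor of at most $\kappa$. ∎

## 6. What remains open

For submodular utilities with capacities, the stability factor lies in $[e/(e-1),\,2]$, and we do not know its exact value.

For general intersections of $k$ matroids, we have not improved the upper bounds of [10] for additive or submodular utilities.

For $\varepsilon\ge1/2$, we do not know whether our knapsack lower bounds hold without hospitals of capacity one.

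Theorem 3 is an existence result, and we do not know whether its logarithm can be replaced by a constant.
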